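# Uniqueness and the sharp potential-flow error in the inverse wedge problem for steady supersonic Euler flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Pu and Zhang constructed a wedge and a supersonic Euler flow with prescribed surface pressure, for data of small variation $\varepsilon$. They also showed that potential flow approximates this solution with error $O(x\varepsilon^3)$ at distance $x$. We strengthen both results under the same hypotheses on the data. First, their solution is unique and stable among all entropy solutions that are uniformly close to the background flow, however large their variation. Second, the potential-flow error is comparable, from above and below, to the momentum defect at the potential shocks. It is therefore bounded uniformly in $x$. For a uniform incoming flow we compute the limiting distance between the two wedges to leading order.

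## 1. Introduction

### 1.1 The problem

Let $\gamma>1$, $\mathbf u=(u,v)$ and $U=(u,v,p,\rho)$. Put
$$w=\frac vu,\qquad c^2=\frac{\gamma p}{\rho},\qquad S=\log\frac{p}{\rho^\gamma},\qquad B=\frac{|\mathbf u|^2}{2}+\frac{c^2}{\gamma-1}.$$
The steady Euler equations and the entropy condition are
$$\operatorname{div}(\rho\mathbf u)=0,\quad \operatorname{div}(\rho\mathbf u\otimes\mathbf u+pI)=0,\quad \operatorname{div}(\rho\mathbf uB)=0,\quad \operatorname{div}(\rho\mathbf uS)\ge0. \tag{1.1}$$

The data are an incoming flow $U_\infty(y)$, $y<0$, and a wall pressure $p_b(x)$, $x>0$. An *entropy solution* is a Lipschitz function $b$ with $b(0)=0$, together with a bounded weak solution $U$ of (1.1) in $\Omega=\{x>0,\ y<b(x)\}$. We require that $U$ be BV on bounded parts of $\Omega$ and that its traces satisfy
$$U=U_\infty\ \text{ on }x=0,\qquad p=p_b,\quad w=b'\ \text{ on }y=b(x).$$
This includes the solutions of [1, Definition 1.1]. We write $U[x](z)=U(x,b(x)-z)$ for $z>0$.

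Fix a state $U^+=(u^+,0,p^+,\rho^+)$ with $M=u^+/c^+>1$, and let $\beta=\sqrt{M^2-1}$. There are two backgrounds.

- **Case I.** $U^+$ lies behind an oblique shock $y=-\varsigma x$, $\varsigma>0$, with upstream state $U^-$. This is the whole range $p^-<p^+<p_{\rm sonic}$ of [1].
- **Case II.** $U^-=U^+$.

Let $\|f\|_*=\|f\|_\infty+\mathrm{TV}(f)$. The data are *$\varepsilon$-small* if $\tilde U_\infty=U_\infty-U^-$ and $\tilde p_b=p_b-p^+$ are integrable and $\|\tilde U_\infty\|_*+\|\tilde p_b\|_*\le\varepsilon$.

In Case II, call the data *isentropic* if $S=0$ and $B=B(U^+)$ hold for $U^+$ and for the incoming flow. Such data also define a problem for the potential model
$$\operatorname{div}(\rho\mathbf u)=0,\qquad v_x=u_y,\qquad S=0,\qquad B=B(U^+).$$
We denote the Euler and potential solutions by $(U_E,b_E)$ and $(U_P,b_P)$.

### 1.2 Previous results

The best results I know for this problem are those of Chen, Pu and Zhang [1], which follow work of Pu and Zhang [2] on potential flow.

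- **Main Theorem I of [1].** In Case I, $\varepsilon$-small data have a global entropy solution, and the limits of front tracking form an $L^1$-Lipschitz semigroup. Other entropy solutions with the same data are not excluded.
- **Main Theorem II of [1].** For $\varepsilon$-small isentropic data,
$$|b_E(x)-b_P(x)|+\|U_E[x]-U_P[x]\|_{L^1}\le Cx\varepsilon^3. \tag{1.2}$$

The earlier comparison theorems of Saint-Raymond [3] and Zhang [4] also grow linearly in the evolution variable. The recent inverse problems in [5] prescribe the shock instead of the pressure.

For Cauchy problems, uniqueness among solutions of small variation is due to Bressan–Guerra and Bressan–De Lellis [6]. Uniqueness of small BV solutions among rough solutions is known for $2\times2$ systems [7, 8], for one-dimensional non-isentropic gas dynamics [9], and for isentropic inflow and outflow problems [10]. Those theorems allow competitors of large amplitude. They do not cover system (1.1), its large leading shock, or its free boundary.

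### 1.3 New results

All constants depend only on $\gamma$ and $U^\pm$.

**Theorem 1 (uniqueness and stability).** In Cases I and II there are $r,\varepsilon_0,C>0$ with the following property. Let $(U^*,b^*)$ be the front-tracking solution with $\varepsilon_0$-small data $(U^*_\infty,p^*_b)$. Let $(U,b)$ be any entropy solution, with data $(U_\infty,p_b)$, such that almost everywhere
$$|U_\infty-U^-|\le r,\qquad |p_b-p^+|\le r,\qquad \min_\pm|U-U^\pm|\le r.$$
Then for all $x,R>0$,
$$|b(x)-b^*(x)|+\|U[x]-U^*[x]\|_{L^1(0,R)}\le C\sqrt{R+x}\,\Big(\|U_\infty-U_\infty^*\|_{L^1}+\|p_b-p_b^*\|_{L^1(0,x)}\Big)^{1/2}.$$
In particular, equal data give the same wedge and the same flow.

The variation of $U$ and of its data may be arbitrarily large. Uniform closeness to the background is assumed, and I do not remove that assumption.

Potential flow does not conserve momentum at shocks. Define
$$(\mu^x,\mu^y)=\operatorname{div}(\rho_P\mathbf u_P\otimes\mathbf u_P+p_PI),\qquad W(x)=\mu^x\big(\{(x',y):0<x'<x,\ y<b_P(x')\}\big).$$
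The quantity $W$ is computed from the potential flow alone.

**Theorem 2 (sharp comparison).** There are $\varepsilon_0,C>0$ such that the following hold for $\varepsilon$-small isentropic data with $\varepsilon\le\varepsilon_0$.

**(a)** For every $x>0$,
$$C^{-1}W(x)\le\|U_E[x]-U_P[x]\|_{L^1}\le CW(x),\qquad \int_0^x|b_E'-b_P'|\le CW(x).$$

**(b)** For every $x>0$,
$$W(x)\le C\min\Big\{x\varepsilon^3,\ \|\tilde U_\infty\|_{L^2}^2+\|\tilde p_b\|^2_{L^2(0,x)}\Big\}.$$

**(c)** If $\tilde U_\infty=0$, then
$$W(\infty)=\Big(\frac{\beta}{\rho^+(u^+)^2}+O(\sqrt\varepsilon)\Big)\|\tilde p_b\|_{L^2}^2,$$
$$\lim_{x\to\infty}(b_E-b_P)(x)=\Big(\frac{\beta\,\big(2-(2-\gamma)M^2\big)}{(\rho^+)^2(u^+)^4}+O(\sqrt\varepsilon)\Big)\|\tilde p_b\|_{L^2}^2 .$$

Parts (a) and (b) contain (1.2) and add a bound that is uniform in $x$. Both terms of the minimum are optimal. The second is attained, up to constants, as $x\to\infty$ for every pressure in (c). The first is attained for $x\le l$ when $\tilde U_\infty=0$ and $\tilde p_b=\frac\varepsilon2\mathbf 1_{(0,l)}$, since the flow is then a single shock of strength comparable to $\varepsilon$.

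**Methods and credit.** Theorem 1 follows the strategy of [7, 8], which combines a weighted relative entropy with front tracking whose shocks are shifted. Shifting along generalized characteristics goes back to DiPerna [11], and the weights come from [12]. The treatment of contacts is related to that of Serre and Vasseur [13]. The main new ingredient is the relative entropy (3.1), which handles the wall, the contacts and every supersonic leading shock together. Theorem 2 starts from the local cubic error of [1, 3, 4] and identifies its integral with a dissipation.

Besides Proposition 3 below, we use standard facts from [14, 15, 16]: wave curves, Glimm's interaction estimate, BV calculus, generalized characteristics and the oblique shock relations. The symbol $c_*$ denotes small positive constants.

## 2. Preliminaries

### 2.1 Mass coordinates

Set $t=x$, $\xi=\int_y^{b(x)}\rho u\,dy'$, $\tau=1/(\rho u)$ and $m=u+p\tau$. Then $d\xi=\rho v\,dx-\rho u\,dy$. This bi-Lipschitz change of variables maps $\Omega$ onto the quadrant $t,\xi>0$. It carries a measure $f_x+g_y$ to $(f\tau)_t+(fw-g)_\xi$ (see [17]). Thus (1.1) becomes
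$$\tau_t+w_\xi=0,\quad v_t-p_\xi=0,\quad m_t+(pw)_\xi=0,\quad B_t=0,\quad S_t\ge0. \tag{2.1}$$
The wall condition is $p(t,0)=p_b(t)$, and $b(t)=\int_0^tw(t',0)\,dt'$. The potential system becomes
$$\tau_t+w_\xi=0,\qquad (v\tau)_t+(u+vw)_\xi=0 .$$
BV solutions of these systems are continuous in $t$ with values in $L^1_{\rm loc}$.

Distances in the two coordinate systems are comparable. Let $U_1,U_2$ be profiles in the depth variable $z$, with $\mathrm{TV}(U_2)\le C$. Put $z_j(\xi)=\int_0^\xi\tau_j$ and $\hat U_j=U_j\circ z_j$. On any interval $(0,R)$ we have $\sup|z_1-z_2|\le C\|\hat U_1-\hat U_2\|_{L^1}$ and
$$\int|U_2\circ z_1-U_2\circ z_2|\,d\xi\le C\,\mathrm{TV}(U_2)\sup|z_1-z_2|.$$
Hence
$$\|U_1-U_2\|_{L^1(0,R)}\le C\|\hat U_1-\hat U_2\|_{L^1(0,CR)},\qquad 0<R\le\infty. \tag{2.2}$$
The same argument applies with the two variables exchanged. It therefore suffices to prove both theorems in mass coordinates.

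Use $(p,w,S,B)$ as state variables. Let $q(p,S,B)=|\mathbf u|$ and
$$H(p,w,S,B)=q(p,S,B)\sqrt{1+w^2}.$$
Since $q_p=-1/(\rho q)$,
$$H_p=-\tau,\qquad H_w=v,\qquad m=H-pH_p-wH_w,\qquad H_S<0. \tag{2.3}$$
Smooth solutions satisfy $S_t=B_t=0$ and $D^2H\,(p,w)_t=(w,p)_\xi$. Here $D^2H$ is the Hessian in $(p,w)$, which is positive definite when $u>c$. This holds at both $U^+$ and $U^-$.

The characteristic speeds are $\lambda_1<\lambda_2=0<\lambda_3$. Families 1 and 3 are genuinely nonlinear. Family 2 is double and consists of stationary contacts, across which $p$ and $w$ are continuous. The symmetry $(\xi,w)\mapsto(-\xi,-w)$ exchanges families 1 and 3. At $U^+$,
$$D^2H=\operatorname{diag}\Big(\frac{\beta^2}{\rho^2u^3},\,u\Big),\qquad \lambda_3=-\lambda_1=\frac{\rho u}\beta,\qquad \rho u^2\,dw=\pm\beta\,dp, \tag{2.4}$$
with $+$ along 1-waves and $-$ along 3-waves.

The *size* of a weak $i$-wave, $i=1,3$, is $\sigma=\lambda_i(\text{right})-\lambda_i(\text{left})$. The size of a contact is $\sigma=([S],[B])$. We call $|\sigma|$ the *strength*.

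### 2.2 The semigroup

Let $\mathcal D$ be the set of pairs $(V,\pi)$ for which $\pi-p^+$ and, for some $h\ge0$, $V-U^+\mathbf 1_{(0,h)}-U^-\mathbf 1_{(h,\infty)}$ are integrable and have $\|\cdot\|_*\le\varepsilon_1$.

**Proposition 3 (known).** Consider the Euler system in either case, or the potential system in Case II. If $\varepsilon_1$ is small, front tracking defines solutions $\mathcal P_t^\pi V$ with initial value $V$ and wall pressure $\pi$, on an invariant set containing $\mathcal D$. They obey the semigroup law and are $L^1$-Lipschitz in $t$. For piecewise constant data and short times, they consist of the solutions of the Riemann problems. Moreover,
$$\|\mathcal P_t^\pi V-\mathcal P_t^{\pi'}V'\|_{L^1}+\Big\{\int_0^t|w-w'|(t',0)\,dt'\Big\}\le C\big(\|V-V'\|_{L^1}+\|\pi-\pi'\|_{L^1}\big). \tag{2.5}$$
In Case II, $\varepsilon$-small data give $\|\mathcal P^\pi_tV-U^+\|_*\le C\varepsilon$. Here and in Lemma 4, the term in braces is included only in Case II.

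Case I is [1, Theorem 5.1], transported by (2.2). Case II is the form used in [1, §6]; see also [1, Proposition 4.4 and Theorem 6.2] and [18].

We recall where the wall term comes from. The Bressan–Liu–Yang functional $\int\sum W_i|q_i|\,d\xi$ resolves the difference of two solutions into waves $q_i$. Its flux through the wall is $\sum W_i|q_i|\lambda_i$. Contacts have speed zero and change neither $p$ nor $w$, so
$$|q_3|+|w-w'|\le C(|q_1|+|p-p'|).$$
When $q_1$ has a large constant weight, the flux is at most $C|p-p'|-c_*|w-w'|$.

Define the *defect* of a moving jump as the $L^1$ distance, after unit time, between that jump travelling at its current speed and the solution of its Riemann problem.

- A stationary contact has defect zero.
- A shock with Rankine–Hugoniot speed $s$ that moves at speed $\dot h$ has defect $O(|\sigma||\dot h-s|)$. For the leading shock we set $|\sigma|=1$.
- A rarefaction jump that moves at its mean characteristic speed has defect $O(\sigma^2)$.

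**Lemma 4.** Let $\pi$ be piecewise constant. Let $\Psi$ be piecewise constant, with jumps on finitely many lines $t=t_j$ and, between these times, on finitely many disjoint Lipschitz curves. Assume $(\Psi(t),\pi(t+\cdot))\in\mathcal D$. If $w$ is the slope of $\mathcal P^\pi_t\Psi(0)$, then
$$\begin{aligned}\|\Psi(T)-\mathcal P_T^\pi\Psi(0)\|_{L^1}+\Big\{\int_0^T|w_\Psi-w|(t,0)\,dt\Big\}\le{}& C\int_0^T\Big(\sum\text{defects}+|p_\Psi(t,0)-\pi(t)|\Big)dt\\&+C\sum_j\|\Psi(t_j+)-\Psi(t_j-)\|_{L^1}.\end{aligned}$$

*Proof.* This is the argument of [14, Theorem 2.9]. Follow $\Psi$ up to time $\theta$, and the semigroup afterwards. Let $\Gamma(\theta)$ be the resulting profile at time $T$, paired in Case II with the wall slope in $L^1(0,T)$.

By (2.5), $\Gamma$ is Lipschitz between the times $t_j$, and its jumps are bounded by the last sum. By the short-time description in Proposition 3, its upper right metric derivative is bounded almost everywhere by $C$ times the integrand. Integrate in $\theta$. ∎

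### 2.3 The leading shock

In Case I the background shock is a 3-shock with left state $U^+$, right state $U^-$ and speed $s_0=\rho^+u^+\varsigma$. It satisfies $\lambda_3(U^-)<s_0<\lambda_3(U^+)$. By the implicit function theorem, every nearby shock with right state $U_R$ and speed $s$ has left state $\mathcal S(U_R,s)$, where $\mathcal S$ is smooth and $\mathcal S_s\neq0$.

**Lemma 5.** Along $s\mapsto\mathcal S(U^-,s)$, at $U^+$, we have $dp\neq0$ and $\rho u^2dw=-G\,dp$, where
$$\varsigma\beta^2<G<1/\varsigma .$$

*Proof.* Let $\phi$ be the angle between the shock and the incoming flow. The incoming normal and tangential speeds are $n_0=q^-\sin\phi$ and $l=q^-\cos\phi$. Put $k=(c^-/n_0)^2\in(0,1)$. The downstream normal speed $n_1$ and the downstream state satisfy
$$n_1=\frac{\gamma-1+2k}{\gamma+1}\,n_0,\qquad \rho n_1=\rho^-n_0,\qquad p=p^-+\frac{2\rho^-\big(n_0^2-(c^-)^2\big)}{\gamma+1},$$
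$$\frac{n_1^2}{c^2}=\frac{\gamma-1+2k}{2\gamma-(\gamma-1)k}.$$
In particular $c^2-n_1^2=(1-k)n_0n_1>0$.

The deflection angle is $\theta=\phi-\arctan(n_1/l)$. Differentiating gives
$$q^2\frac{d\theta}{d\phi}=\frac{2\big((1+k)l^2-(1-k)n_0n_1\big)}{\gamma+1},\qquad \frac{dp}{d\phi}=\frac{4\rho n_1l}{\gamma+1}.$$
At $U^+$ we have $dw=-d\theta$, $\varsigma=n_1/l$ and $c^2\beta^2=l^2+n_1^2-c^2<l^2$. Therefore
$$G=\frac{kl^2+c^2\beta^2}{2n_1l},\qquad \varsigma G<\frac{1+k}2<1,\qquad \frac G\varsigma>\beta^2\,\frac{(1+k)c^2}{2n_1^2}.$$
The last fraction exceeds 1, because
$$(1+k)\big(2\gamma-(\gamma-1)k\big)-2(\gamma-1+2k)=(1-k)\big(2+(\gamma-1)k\big)>0.\qquad∎$$

Since $G+\beta\ne0$, Riemann problems near $(U^+,U^-)$ are solved by a weak 1-wave, a contact and a leading shock.

Suppose a weak 3-wave with pressure jump $j_3$ overtakes the shock, and let $j_1$ be the pressure jump of the reflected 1-wave. To first order, (2.4) gives $-\beta j_3=-G(j_3-j_1)+\beta j_1$. The reflection coefficient therefore has modulus
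$$\varrho=\frac{|G-\beta|}{G+\beta}<1. \tag{2.6}$$
By symmetry, strengths and pressure jumps are in the same ratio for both families at $U^+$. In Case II we put $\varrho=0$.

## 3. Relative entropy at one front

In this section, states that are compared lie within $O(r)$ of the same background state. For $0<\kappa\le1$ define
$$\begin{aligned}\mathcal H(U|\bar U)&=H(\bar p,\bar w,S,B)-m+\bar p\tau-\bar wv+\kappa\big((S-\bar S)^2+(B-\bar B)^2\big),\\ \mathcal F(U|\bar U)&=-(p-\bar p)(w-\bar w),\\ J(U|\bar U;\Lambda)&=\mathcal F(U|\bar U)-\Lambda\mathcal H(U|\bar U).\end{aligned} \tag{3.1}$$

By (2.3), the first four terms of $\mathcal H$ are the remainder at $(\bar p,\bar w)$ of the first-order Taylor expansion of $H(\cdot,\cdot,S,B)$ about $(p,w)$. So $\mathcal H$ is comparable to $|U-\bar U|^2$.

Also, $\mathcal H$ is a linear combination of $m,\tau,v$ plus a function of $(S,B)$. For small $r$ that function decreases in $S$. Hence (2.1) gives, for constant $\bar U$,
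$$\mathcal H(U|\bar U)_t+\mathcal F(U|\bar U)_\xi\le0, \tag{3.2}$$
with equality for smooth solutions. In a suitable eigenbasis at $\bar U$, the quadratic part of $J$ is
$$\tfrac12\sum_j\alpha_j\big(\lambda_j(\bar U)-\Lambda\big)e_j^2,\qquad \alpha_j>0, \tag{3.3}$$
where the $e_j$ are the components of $U-\bar U$.

We choose the constants in this order: $\kappa$, then $A$ and $K$ below, then $r$, then $\varepsilon_0$. In Case II take $\kappa=1$.

**Lemma 6 (leading shock).** There are $\kappa>0$ and $A\ge1$ such that the following holds for small $r$. If $U_L=\mathcal S(U_R,\Lambda)$ and $\Psi_L=\mathcal S(\Psi_R,s)$ are shocks within $O(r)$ of the background shock, then
$$A\,J(U_R|\Psi_R;\Lambda)-J(U_L|\Psi_L;\Lambda)\le-c_*|\Lambda-s|^2 .$$

*Proof.* Evaluate the quadratic part of $J(\cdot|U^+;s_0)$ on the vector $\mathcal S_s$. By (2.4) and Lemma 5, the result is
$$\frac{(dp)^2}{\rho u^2}\Big(G-\frac\varsigma2(\beta^2+G^2)-O(\kappa)\Big).$$
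This is positive for small $\kappa$, since $\varsigma\beta^2<G$ and $\varsigma G^2<G$. Now
$$U_L-\Psi_L=\mathcal S_s(U^-,s_0)(\Lambda-s)+O\big(|U_R-\Psi_R|+r|\Lambda-s|\big),$$
so $J(U_L|\Psi_L;\Lambda)\ge c_*|\Lambda-s|^2-C|U_R-\Psi_R|^2$.

All speeds at $U^-$ are smaller than $s_0$. By (3.3), $J(U_R|\Psi_R;\Lambda)\le-c_*|U_R-\Psi_R|^2$. Take $A$ large. ∎

**Lemma 7 (weak fronts).** There is $K$ such that the following holds for small $r$. For a weak 1-wave $(\Psi_L,\Psi_R)$ of strength $\sigma>0$, put
$$E=J(U_R|\Psi_R;\Lambda)-\exp(K\sigma)\,J(U_L|\Psi_L;\Lambda).$$

**(i)** Let the wave be a shock of speed $s$. Let $(U_L,U_R)$ be an admissible 1-shock of speed $\Lambda$, or let $U_L=U_R$ and $\Lambda=\lambda_1(U_L)$. Then $E\le-c_*\sigma|\Lambda-s|^2$.

**(ii)** Let the wave be a rarefaction, with $\Lambda$ its mean characteristic speed. Let $U_L=U_R$, or let $(U_L,U_R)$ be an admissible jump of speed $\Lambda$. Then $E\le C\sigma^2$.

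By symmetry, the same statements hold for 3-waves with the factor $\exp(K\sigma)$ moved to the first term.

*Proof.* Use $\lambda_1$ and three 1-Riemann invariants as coordinates. Write $(e,\zeta)\in\mathbb R\times\mathbb R^3$ for $U_L-\Psi_L$ in these coordinates. By (3.3),
$$J(U_L|\Psi_L;\Lambda)\ge c_*|\zeta|^2-Cre^2. \tag{3.4}$$

Along the integral curve of the first family through $\Psi_L$ we have $d\mathcal F=\lambda_1d\mathcal H$. Take states $U,\bar U$ on this curve with speeds $\lambda,\bar\lambda$. Integration gives
$$J(U|\bar U;\Lambda)=\alpha\Big(\tfrac12(\bar\lambda-\Lambda)(\lambda-\bar\lambda)^2+\tfrac13(\lambda-\bar\lambda)^3\Big)+O_4. \tag{3.5}$$
Here $\alpha=\alpha(\Psi_L)\geq c_*$, and $O_4$ is a smooth remainder of fourth order in the differences of $\lambda,\bar\lambda,\Lambda$ from $\lambda_1(\Psi_L)$.

Let $E_0=J(U_R|\Psi_R;\Lambda)-J(U_L|\Psi_L;\Lambda)$.

*(i)* Let $\sigma+d\ge0$ be the strength of $(U_L,U_R)$, and put $X=(e,d,\zeta)$. Using the full Hugoniot curves, $E_0$ is a smooth function of $(\Psi_L,\sigma,X)$. It vanishes to second order at $X=0$. At $\sigma=0$ it is the entropy production of a Hugoniot jump with parameter $d$, which is $O(d^3)$. Hence
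$$E_0=-k\,d^3+\sigma\,\mathcal Q(X),$$
where $k$ and the coefficients of the quadratic form $\mathcal Q$ are smooth functions of all the variables.

We identify the leading terms by setting $\zeta=0$. The four states then lie on the integral curve up to third-order errors. The speed $\Lambda$ is the mean of $\lambda_1(U_L)$ and $\lambda_1(U_R)$ up to a second-order error. These errors change $E_0$ only at fourth order. By (3.5), the cubic Taylor polynomial of $E_0$ at $\zeta=0$ is
$$-\frac\alpha{12}d^3-\frac{\alpha\sigma}4\big(e^2+(e-d)^2\big).$$
Thus $k=\alpha/12+O(r)$ and
$$\mathcal Q\le-\frac\alpha4\big(e^2+(e-d)^2\big)+C|\zeta||X|+Cr|X|^2.$$

Since $d\ge-\sigma$, we have $-kd^3\le k\sigma d^2\le2k\sigma\big(e^2+(e-d)^2\big)$. Since $\frac16<\frac14$, it follows that
$$E_0\le\sigma\big(-c_*(e^2+d^2)+C|\zeta|^2\big).$$
Subtract $(\exp(K\sigma)-1)J(U_L|\Psi_L;\Lambda)$ and use (3.4). For $K$ large and then $r$ small, we get $E\le-c_*\sigma|X|^2$. Finally, $|\Lambda-s|\le C|X|$.

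*(ii)* By (3.2), $J(U_R|\Psi_R;\Lambda)\le J(U_L|\Psi_R;\Lambda)$. Hence $E_0\le\sigma\mathcal N(U_L)+C\sigma^2$. Here $\mathcal N(U)$ is the derivative of $J(U|\,\cdot\,;\lambda_1(\Psi_L))$ at $\Psi_L$ along the integral curve.

By (3.3), $\mathcal N$ vanishes to second order at $U=\Psi_L$. By (3.5), $\mathcal N=-\alpha e^2/2+O(|e|^3)$ when $\zeta=0$. So $\mathcal N\le-c_*e^2+C|\zeta|^2$, and (3.4) finishes the proof as in (i). ∎

## 4. Front tracking with shifted shocks

We need a scheme whose bounds do not depend on the exact shock speeds. The deletion of waves of high generation, and the generation weights, are adapted from [19].

Fix an integer $n\geq1$ and piecewise constant $O(\varepsilon)$-small data $(\Psi_0,\pi)$ with finitely many jumps. The profile $\Psi(t)$ is encoded by an ordered list of fronts. Each weak front has a position, a family and a size. In Case I there is also the leading shock, with its parameter $s$. The states are recovered from right to left, starting from $U^-$.

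**Start.** At $t=0$ solve all Riemann problems, including the one at the wall.

**Motion.** Contacts are at rest. Rarefaction fronts move at their mean characteristic speed. Shocks may follow any Lipschitz curves whose speeds are within $O(r)$ of their Rankine–Hugoniot speeds.

**Events.** Two weak fronts *approach* if the left one has the larger family index, or if they have the same family and one is a shock. Adjacent fronts that do not approach never move toward each other. There are four kinds of event.

- **(A)** Two approaching weak fronts meet. Solve the Riemann problem.
- **(B)** A weak front runs into the leading shock, or is overtaken by it. Solve the Riemann problem.
- **(C)** A 1-front reaches the wall. Replace it by the 3-wave that preserves the wall pressure.
- **(D)** $\pi$ jumps. Emit the 3-wave that changes the wall pressure by the same amount.

Simultaneous events are processed one after another.

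**Generations.** Waves created at $t=0$ or in (D) have generation 0. In (A), an outgoing wave of an incoming family continues the incoming front. If both incoming fronts have that family, it continues one of least generation. Every other weak wave leaving (A), (B) or (C) is new. Its generation is one more than the largest incoming generation.

Rarefactions are split, only when created, into fronts of strength at most $1/n$. Waves of generation $n$ are deleted from the list at once. A deletion leaves all other sizes, and $s$, unchanged.

Below, $o(1)$ refers to $n\to\infty$. Let $V_i$ be the total strength of the weak $i$-fronts.

**Lemma 8.** For small $r$ and $\varepsilon\ll r$, the scheme is defined for all time and has finitely many events. Moreover:

1. All states are within $C\varepsilon$ of $U^\pm$, and $V_1+V_2+V_3\le C\varepsilon$.
2. There is a nonincreasing step function $0\le\Upsilon(t)\le C\varepsilon$ such that $\sum_i|\Delta V_i|\le C|\Delta\Upsilon|$ at each event and each deletion.
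3. Rarefaction fronts have strength at most $C/n$.
4. The changes of $\Psi$ caused by deletions have sup norms that sum to $o(1)$. In particular, $\sup_t|p_\Psi(t,0)-\pi(t)|=o(1)$.

The same holds for the potential system, which has no contacts.

*Proof.* By (2.6), choose $1<\vartheta<\omega_1$ with $\vartheta\omega_1\varrho<1$. Give a weak front of generation $g$ the weighted strength $\hat\sigma=\omega\vartheta^g|\sigma|$. Behind the leading shock, and everywhere in Case II, take $\omega=\omega_1$ for 1-fronts, a small constant $\omega$ for contacts, and $\omega=1$ for 3-fronts. Ahead of the leading shock take a large constant $\omega$. Put
$$L=\sum\hat\sigma+K_1\mathrm{TV}\big(\pi;(t,\infty)\big),\qquad Q=\sum_{\text{approaching}}\hat\sigma\hat\sigma',\qquad \Upsilon=L+K_2Q .$$

*Events (B), (C), (D).* The reflection coefficient has modulus $\varrho+O(r)$ at the leading shock and $1+O(r)$ at the wall. All other outgoing strengths, and $|\Delta s|$, are bounded by $C$ times the incoming strength or by $C|\Delta\pi|$. With the above weights and $K_1$ large, $L$ decreases by at least $c_*\hat\sigma$ or $c_*|\Delta\pi|$. Also $\Delta Q\le CL|\Delta L|$.

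*Event (A).* By Glimm's estimate, the sizes in each family add up to an error $O(|\sigma||\sigma'|)$. Since $\max(g,g')\le g+g'$, the weighted error is $O(\hat\sigma\hat\sigma')$. Therefore
$$\Delta L\le C\hat\sigma\hat\sigma'-c_*\mathfrak c,\qquad \Delta Q\le-(1-CL)\hat\sigma\hat\sigma'.$$
Here $\mathfrak c=\min(|\sigma|,|\sigma'|)$ if a shock meets a rarefaction of its own family, and $\mathfrak c=0$ otherwise.

*Deletions.* Deleting a wave lowers $\Upsilon$ by at least $c_*\vartheta^n|\sigma|$.

Take $K_2$ large and then $\varepsilon$ small. By induction over the events, $\Upsilon$ decreases and $\sum|\Delta V_i|+|\Delta s|\le C|\Delta\Upsilon|$. This proves 1 and 2.

The total deleted strength is at most $C\vartheta^{-n}$. Crossing a weak front of fixed size from right to left is a map of states with Lipschitz constant $1+C|\sigma|$. Crossing the leading shock is also Lipschitz. So a deletion changes $\Psi$ by at most $C$ times the deleted strength, and only to its left. This proves 4.

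Two fronts interact at most once, and a front ends at (B) or (C). Fronts of generation $g+1$ are created only in events among fronts of generation at most $g$, finitely many each time. By induction on $g<n$, there are finitely many fronts and events.

Finally, follow a rarefaction from its creation. Its strength decreases when it meets a shock of its own family. It is multiplied by at most $1+C|\sigma'|$ when it crosses a front $\sigma'$ of another family. Consider the total strength of the fronts of other families that approach it. This drops by $|\sigma'|$ at such a crossing, and otherwise rises by at most $C|\Delta\Upsilon|$. Hence the crossed strengths sum to at most $C\varepsilon$, which proves 3. ∎

## 5. Proof of Theorem 1

**Step 1: the leading shock of $U$.** In Case I, let $\chi$ be the indicator function of $\{|U-U^+|\le r\}$. It is a Lipschitz function of $U$, so it is locally BV.

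At almost every point of its jump set, the Rankine–Hugoniot conditions give a speed $s=s_0+O(r)$. The inequality $S_t\ge0$ puts the state near $U^+$ on the left. Thus $\chi_\xi\le0$ and $\chi_t=-s\chi_\xi$. The traces of $\chi$ are 0 at $t=0$ and 1 at $\xi=0$. Consequently
$$\chi=\mathbf 1_{\{\xi<h_0(t)\}},\qquad h_0(0)=0,\qquad \dot h_0=s_0+O(r).$$

**Step 2: the shifts.** First suppose that the data $(\Psi_0,\pi)$ of $U^*$ are piecewise constant with finitely many jumps. Run the scheme of Section 4, with the leading shock moving along $h_0$.

Let each weak $i$-shock follow a generalized $i$-characteristic of $U$, that is, a Filippov solution of $\dot h=\lambda_i(U(t,h))$. To start such a curve on the wall or on $h_0$, extend the speed field outside the relevant region by its background value. The curve then enters that region transversally.

For almost every $t$, the traces $U_L,U_R$ of $U$ on any front either coincide or form an admissible jump of speed $\dot h$. On a generalized characteristic, $\dot h=\lambda_i(U_L)$ in the first case, and the jump is an $i$-shock in the second [15, Chapter X]. So Lemmas 6 and 7 apply.

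**Step 3: the weight.** Define
$$a(t,\xi)=A^{\mathbf 1_{\{\xi>h_0(t)\}}}\exp\Big(K\sum_{\substack{\text{1-fronts}\\ \text{right of }\xi}}|\sigma|+K\sum_{\substack{\text{weak 3-fronts}\\ \text{left of }\xi}}|\sigma|+K_3\Upsilon(t)\Big),$$
omitting the first factor in Case II. Then $1\le a\le C$, and its ratios across fronts are those of Lemmas 6 and 7. For $K_3$ large, Lemma 8(2) shows that $a$ does not increase at events or deletions.

**Step 4: the energy estimate.** Fix $T,R>0$ and put
$$\delta=\|U(0)-\Psi_0\|_{L^1}+\|p_b-\pi\|_{L^1(0,T)}.$$
Choose $\hat\lambda$ with $|\mathcal F|\le\hat\lambda\mathcal H$. Choose $R_1\ge R$, independent of $n$, so that all fronts stay in $\xi<R_1$ up to time $T$. Let
$$\mathcal E(t)=\int_0^{R_1+\hat\lambda(T-t)}a\,\mathcal H(U|\Psi)\,d\xi .$$
Between events, integrate (3.2) over each region where $\Psi$ is constant. The outer boundary gives a nonpositive term, so
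$$\dot{\mathcal E}\le a\,\mathcal F(U|\Psi)\big|_{\xi=0}+\sum_{\rm fronts}\Big(a_RJ(U_R|\Psi_R;\dot h)-a_LJ(U_L|\Psi_L;\dot h)\Big).$$
The terms are bounded as follows.

- The wall term is at most $C|p_b-\pi|+o(1)$.
- A contact contributes zero. Indeed $\dot h=0$, $a_L=a_R$, and $p,w$ are continuous across it for both $U$ and $\Psi$.
- The rarefactions contribute at most $C\sum\sigma^2\le C/n$.
- Each shock contributes at most $-c_*|\sigma||\dot h-s|^2$.

Events do not increase $\mathcal E$, and deletions increase it by $o(1)$ in total. Hence
$$\|U(T)-\Psi(T)\|^2_{L^2(0,R)}+\int_0^T\sum_{\rm shocks}|\sigma||\dot h-s|^2\,dt\le C\delta+o(1). \tag{5.1}$$

**Step 5: removing the shifts.** By Lemma 4, the Cauchy–Schwarz inequality and (5.1),
$$\|\Psi(T)-U^*(T)\|_{L^1}\le C\int_0^T\sum_{\rm shocks}|\sigma||\dot h-s|\,dt+o(1)\le C\sqrt{T\delta}+o(1).$$
Combine this with (5.1) and let $n\to\infty$:
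$$\|U(T)-U^*(T)\|_{L^1(0,R)}\le C\sqrt{(R+T)\delta}. \tag{5.2}$$
By (2.5) and $L^1$ approximation of the data, (5.2) holds for all $\varepsilon_0$-small data of $U^*$.

**Step 6: the wall.** Test $\tau_t+w_\xi=0$ with $(1-\xi/T)_+$. This gives
$$b(T)=\int_0^T\Big(1-\frac\xi T\Big)\big(\tau(T,\xi)-\tau(0,\xi)\big)\,d\xi+\frac1T\int_0^T\!\!\int_0^Tw\,d\xi\,dt.$$
Subtract the same identity for $b^*$ and use (5.2) with $R=T$. We obtain $|b(T)-b^*(T)|\le C\sqrt{T\delta}$.

Finally, (2.2) and its converse return these estimates to the original coordinates. They use only the variation of $U^*$. ∎

## 6. Proof of Theorem 2

We are now in Case II. Write $\mathcal H$ and $\mathcal F$ for the pair (3.1) with reference state $U^+$. Put
$$\tilde p=p-p^+,\qquad \tilde m=m-p^+\tau,\qquad \Delta f=f(U_E)-f(U_P).$$

Let $(\eta,\phi)$ be a smooth entropy pair of the potential system with $\nabla\eta(U^+)=0$. By the BV chain rule, the measure $\eta(U_P)_t+\phi(U_P)_\xi$ is concentrated on the shocks. On an $i$-shock, its density with respect to $dt$ is given by Lax's expansion
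$$[\phi]-s[\eta]=-\tfrac1{12}\big(\nabla^2\eta(U^+)(r_i,r_i)+O(\varepsilon)\big)|\sigma|^3. \tag{6.1}$$
Here $r_i$ is the eigenvector normalized by $r_i\cdot\nabla\lambda_i=1$. Define
$$D_i(T)=\int_0^T\sum_{i\text{-shocks of }U_P}|\sigma|^3\,dt,\qquad D=D_1+D_3 .$$

Smooth potential flows are Euler flows, so $(\mathcal H,\mathcal F)$ is such an entropy pair. For $U_P$ we have
$$\tilde m_t+(\tilde pw)_\xi=\mu^x,\qquad v_t-p_\xi=\mu^y,\qquad \mathcal H_t+\mathcal F_\xi=-\mu^x. \tag{6.2}$$
By (6.1), $\mu^x\ge0$ and $C^{-1}D\le W\le CD$. Integrating the last identity in (6.2) gives
$$W(T)=\int\mathcal H(U_P(0))\,d\xi-\int\mathcal H(U_P(T))\,d\xi-\int_0^T\tilde p_b\,b_P'\,dt. \tag{6.3}$$

### Part (a)

By (2.5) and (6.3), all the quantities involved depend continuously on the data in $L^1$. So for the upper bounds we may assume that the data are piecewise constant.

Run the scheme of Section 4 for the potential system, with exact shock speeds. Lemma 4 for that system shows that $\Psi(T)\to U_P(T)$ and $w_\Psi(\cdot,0)\to b_P'$ in $L^1$.

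Now compute the balance of $\int\mathcal H(\Psi)\,d\xi$. Shocks contribute at most $-c_*|\sigma|^3$ each, by (6.1). Rarefactions and deletions contribute $o(1)$ in total. Comparison with (6.3) gives
$$\limsup_{n\to\infty}\int_0^T\sum_{\text{shocks of }\Psi}|\sigma|^3\,dt\le CW(T).$$

Next regard $\Psi$ as an approximate Euler solution. The two systems have the same acoustic speeds and rarefaction curves. In each system, a shock curve has second-order contact with the rarefaction curve, and the shock speed is the mean characteristic speed up to $O(\sigma^2)$.

The Euler Riemann solution for a potential shock therefore consists of a shock of size $\sigma+O(|\sigma|^3)$, whose speed differs by $O(\sigma^2)$, and other waves of strength $O(|\sigma|^3)$. So the defect is $O(|\sigma|^3)$. Lemma 4 for the Euler system gives, in the limit,
$$\|\Delta U(T)\|_{L^1}+\int_0^T|b_E'-b_P'|\,dt\le CW(T). \tag{6.4}$$

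For the lower bound, (2.1) and (6.2) give
$$W(T)=\int_0^T\tilde p_b\,(b_E'-b_P')\,dt-\int\Delta\tilde m(T)\,d\xi\le C\varepsilon W(T)+C\|\Delta U(T)\|_{L^1}.$$
Absorbing the first term on the right proves (a).

### Part (b)

The total variation of $U_P(t)$ is $O(\varepsilon)$, so $D(T)\le CT\varepsilon^3$.

For the uniform bound, the wall term in (6.3) has no sign. We therefore use a separate entropy for each family. The Riemann invariants are
$$z_1=\tfrac12\big(\Pi(p)+\arctan w\big),\qquad z_3=\tfrac12\big(\Pi(p)-\arctan w\big),\qquad \Pi(p)=\int_{p^+}^p\frac{\sqrt{q^2/c^2-1}}{\rho q^2}\,dp .$$
Write $\partial_i=\partial/\partial z_i$. Entropy pairs are the solutions of $\partial_i\phi=\lambda_i\partial_i\eta$ for $i=1,3$. The compatibility condition is
$$(\lambda_1-\lambda_3)\,\partial_1\partial_3\eta+(\partial_3\lambda_1)\,\partial_1\eta-(\partial_1\lambda_3)\,\partial_3\eta=0. \tag{6.5}$$

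Let $\{i,j\}=\{1,3\}$ and $k\in\{2,3\}$. Let $\eta_{i,k}$ be the smooth solution of the linear Goursat problem for (6.5) with
$$\eta=z_i^k\ \text{ on }z_j=0,\qquad \eta=0\ \text{ on }z_i=0.$$
Normalize its flux by $\phi_{i,k}(0)=0$.

On the line $z_i=0$, the derivatives $\partial_i^l\eta_{i,k}$ with $1\le l<k$ successively solve homogeneous linear ODEs with zero initial value. So they vanish on that line, as does $\phi_{i,k}$. Integrating $\partial_i\phi=\lambda_i\partial_i\eta$ by parts then gives
$$\eta_{i,k}=\big(1+O(|z|)\big)z_i^k,\qquad \phi_{i,k}=\lambda_i\eta_{i,k}-\frac{g_i+O(|z|)}{k+1}\,z_i^{k+1}, \tag{6.6}$$
where $g_i=\partial_i\lambda_i(0)\ne0$.

Let $e_i(t)=\int\eta_{i,2}(U_P(t))\,d\xi$ and $\bar\lambda=\lambda_3(U^+)$. By (6.1) and (6.6), there are constants $c_1,c_3>0$ such that
$$e_1(T)+c_1D_1(T)+\big(\bar\lambda+O(\varepsilon)\big)\int_0^Tz_1^2(t,0)\,dt=e_1(0)+O(\varepsilon)D(T), \tag{6.7}$$
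$$e_3(T)+c_3D_3(T)-\big(\bar\lambda+O(\varepsilon)\big)\int_0^Tz_3^2(t,0)\,dt=e_3(0)+O(\varepsilon)D(T). \tag{6.8}$$

On the wall $z_1+z_3=\Pi(p_b)$, so $z_3^2\le2z_1^2+C\tilde p_b^2$. Add three times (6.7) to (6.8) and absorb the $O(\varepsilon)$ terms:
$$\|z(T)\|_{L^2}^2+\int_0^T|z(t,0)|^2\,dt+D(T)\le C\big(\|\tilde U_\infty\|^2_{L^2}+\|\tilde p_b\|^2_{L^2(0,T)}\big). \tag{6.9}$$
This proves (b).

### Part (c)

Assume $\tilde U_\infty=0$. Put $N=\|\tilde p_b\|_{L^2}^2$ and $Z=\rho^+(u^+)^2/\beta$. Since $e_1(0)=0$, (6.7) and (6.9) give
$$D_1(\infty)+\int_0^\infty z_1^2(t,0)\,dt\le C\varepsilon N. \tag{6.10}$$

**Step 1: decay along a sequence of times.** We use Varadhan's interaction identity, in the manner of [20]. Fix $i$, and write $\eta_k,\phi_k$ for $\eta_{i,k},\phi_{i,k}$ evaluated on $U_P$. Write their production measures as $\nu_k^t\,dt$. By (6.1) and (6.9), $\int_0^\infty\|\nu_k^t\|\,dt\le CN$.

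Put
$$Y(t,\xi)=\int_\xi^\infty\eta_2\,d\xi',\qquad I(t)=\int_0^\infty\eta_3Y\,d\xi.$$
Then
$$\dot I=-\int(\eta_2\phi_3-\eta_3\phi_2)\,d\xi+(Y\phi_3)(t,0)+\int Y\,d\nu_3^t+\int\eta_3(t,\xi)\,\nu_2^t\big((\xi,\infty)\big)\,d\xi .$$
This identity is justified by one-sided mollification in $\xi$.

By (6.9), the quantities $|Y|$, $\int|\eta_3|\,d\xi$ and $\int|\phi_3(t,0)|\,dt$ are all at most $CN$. So $I$ and the time integrals of the last three terms are $O(N^2)$. By (6.6),
$$\eta_2\phi_3-\eta_3\phi_2=\big(g_i/12+O(\varepsilon)\big)z_i^6.$$
Summing over $i$, we conclude that $\int_0^\infty\!\int|z|^6\,d\xi\,dt\le CN^2$.

Hence $\|z(T_l)\|_{L^6}\to0$ for some sequence $T_l\to\infty$. The norm $\|z(t)\|_{L^1}$ is bounded, by (2.5) applied with the constant solution. Interpolation gives $\|z(T_l)\|_{L^2}\to0$.

**Step 2: the value of $W(\infty)$.** Let $T=T_l\to\infty$ in (6.3). Since $W$ is nondecreasing,
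$$W(\infty)=-\int_0^\infty\tilde p_b\,b_P'\,dt.$$
On the wall,
$$b_P'=\tan\big(2z_1-\Pi(p_b)\big)=-\tilde p_b/Z+O\big(|z_1|+\varepsilon|\tilde p_b|\big).$$
By (6.10) and the Cauchy–Schwarz inequality, $W(\infty)=\big(Z^{-1}+O(\sqrt\varepsilon)\big)N$. This is the first formula in (c).

**Step 3: the vertical momentum defect.** At a potential shock, the normal mass flux and the tangential velocity are continuous. So $(\mu^x,\mu^y)$ is normal to the shock in the $(x,y)$-plane.

A 3-shock has slope $-1/\beta+O(\varepsilon)$, so $\mu^y=(\beta+O(\varepsilon))\mu^x$ on it. On 1-shocks, $|\mu^y|\le C\mu^x$. By (6.10),
$$\int d\mu^y=\beta W(\infty)+O(\varepsilon)N. \tag{6.11}$$

**Step 4: the offset.** From $q^2=2B-\frac{2\gamma}{\gamma-1}p^{(\gamma-1)/\gamma}\exp(S/\gamma)$ we compute
$$\ell:=\frac{H_{pS}}{H_S}(U^+)=\partial_p\log|q_S|=\frac{1+(\gamma-1)M^2}{\rho^+(u^+)^2}.$$
Set
$$f=\tau+\ell\tilde m-v/Z,\qquad g=w+\ell\tilde pw+p/Z.$$
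By (2.1) and (6.2),
$$(\Delta f)_t+(\Delta g)_\xi=-\ell\mu^x+\mu^y/Z. \tag{6.12}$$

Both flows have the same constant $B$. At $U^+$, with $B$ fixed, (2.3) gives
$$d\tau=-H_{pp}\,dp-H_{pS}\,dS,\qquad d\tilde m=H_S\,dS,\qquad dv=u^+dw.$$
By (2.4), $\bar\lambda H_{pp}=1/Z$ and $\bar\lambda u^+=Z$. So the differential of $\bar\lambda f+g$ vanishes at $U^+$, and
$$|\bar\lambda\Delta f+\Delta g|\le C\varepsilon|\Delta U|.$$

Test (6.12) with $\varphi=\big(1-(\xi+\bar\lambda t)/R\big)_+$. By (6.4), the interior term is bounded by
$$\frac{C\varepsilon}R\int_0^{R/\bar\lambda}\|\Delta U(t)\|_{L^1}\,dt\le C\varepsilon N.$$
On the wall, $\Delta g=(1+\ell\tilde p_b)(b_E'-b_P')$, and $\|b_E'-b_P'\|_{L^1}\le CN$ by (6.4). Let $R\to\infty$ and use (6.11):
$$\int_0^\infty(b_E'-b_P')\,dt=\Big(\ell-\frac\beta Z\Big)W(\infty)+O(\varepsilon)N=\frac{2-(2-\gamma)M^2}{\rho^+(u^+)^2}\,W(\infty)+O(\varepsilon)N .$$
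Inserting the value of $W(\infty)$ proves the second formula in (c). ∎
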